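# Deciding Equivalence of Flowcharts over Effectful Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flowcharts add branches, loops and weights to the string diagrams of an effectful category. We prove that their equivalence is decidable if every pure generator has an input and an output, and also if every pure generator has an input and no more outputs than inputs. This extends the Harju–Karhumäki theorem from a fixed set of tapes to wires that are created, split and merged. The same method decides strong equivalence for Paterson's liberal program schemas, provided that they never test a dead value.

## 1 Introduction

Two straight-line programs are equal in a free symmetric monoidal category exactly when they draw the same string diagram. Jeffrey's runtime wire [13] brings effects into this picture. Román [18, 19] proved that the runtime presents the free effectful category, as a step towards a diagrammatic account of whole programming languages.

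Programming languages also have branches and loops, and here the classical answer is negative. When values can be copied and discarded, as in a Freyd category, equivalence of flowcharts is undecidable [15]. Positive results restrict the program text or fix the flow of data. For instance, Harju and Karhumäki [12] settled the long-standing case of a fixed number of independent tapes. Effectful categories need not copy or discard, but their wires can be created, split, permuted and merged inside a loop. We ask whether equivalence is decidable for them.

**Contributions.** We answer positively under either of two conditions on the pure generators. Effectful generators and control flow are unrestricted.

- We decide equivalence of weighted and of deterministic flowcharts when every pure generator has an input and an output (Theorem 4.2). For a fixed signature and width, inequivalent flowcharts differ on a diagram of linear size.

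- We decide equivalence when pure generators have inputs and may discard wires, but may not increase their number (Theorem 5.4). The two results share a slogan:

  > *"Equivalence is decidable when the runtime manages the memory."*

- We allow copying as well. Paterson [17] asked whether equivalence is decidable for *liberal* schemas, which never compute a term twice. We prove that it is for those that never test a dead value (Theorem 4.5).

We do not settle the problem for arbitrary pure generators, nor for all liberal schemas.

### 1.1 Synopsis

Section 2 introduces flowcharts and their behaviours. Section 3 contains the main argument: bounded memory forces an order on a computation, and this order splits into boundedly many chains. Section 4 applies it to flowcharts and to schemas. Section 5 treats pure discarding with a different argument, based on symmetry.

## 2 Effectful Diagrams and Flowcharts

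### 2.1 Diagrams with a runtime

We work with symmetries throughout, and we take the runtime presentation as our definition.

**Definition 2.1** (Diagram). A *signature* consists of finitely many types and finitely many generators. Each generator has a list of input types and a list of output types, and is either *pure* or *effectful*. We add a type $R$, the *runtime*, as an extra input and output of each effectful generator.

A *diagram* $A\to B$ is a morphism $R\otimes A\to R\otimes B$ in the free symmetric strict monoidal category on these generators. Concretely, it is an isomorphism class of finite acyclic graphs of boxes and wires, in which every port meets exactly one wire.

The runtime forms a single path through all the effectful boxes. Pure boxes are ordered only by the data they exchange.

**Definition 2.2.** Suppose that every pure generator has at least one input. The signature is *persistent* if every pure generator has at least one output. It is *in-place* if no pure generator has more outputs than inputs.

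### 2.2 Flowcharts: diagrams with control

**Definition 2.3** (Flowchart). A *flowchart* $P\colon A\to B$ has finitely many states $q$, each with a list of types $A_q$. It has finitely many

- *entries*, labelled by diagrams $A\to A_q$ with no boxes;
- *transitions*, labelled by diagrams $A_q\to A_{q'}$ with exactly one box;
- *exits*, labelled by diagrams $A_q\to B$ with no boxes.

Each of these carries a rational weight. A *run* is an entry, followed by consecutive transitions and an exit. Its diagram is the composite of its labels, and its weight is the product of their weights. The *behaviour* $[\![P]\!]$ sends a diagram to the total weight of the finitely many runs that draw it.

The *width* of $P$ is the greatest length of $A$, $B$ and the $A_q$. Its *size* is the number of its states, entries, transitions and exits.

Behaviours can be subtracted: take the disjoint union of two flowcharts and negate the entries of one. Comparing behaviours thus reduces to testing a behaviour for zero.

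Ordinary programs branch on the outcome of an operation $A\to B_1+\dots+B_r$. To model this, we partition the generators into *operations*. The members of an operation are its *outcomes*. They have the same inputs, and they are all pure or all effectful.

**Definition 2.4** (Deterministic flowchart). A flowchart is *deterministic* if all its weights are $1$, it has one entry, and each state has either

- one exit and no transitions, or
- no exit, and transitions that apply distinct outcomes of one operation to the same list of wires.

An *interpretation* assigns a set to each type, including a set of global states to $R$. It assigns to each operation a partial function from the product of its inputs to the disjoint union, over its outcomes, of the products of their outputs. Executing a deterministic flowchart then defines a partial function. Two flowcharts are *equivalent* if these functions agree under every interpretation.

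**Example 2.5** (Pipelining). A loop repeatedly splits a message from a producer, $X\to X\otimes M$. It applies an operation $M\to M+M$ to the message until the second outcome occurs, and then merges the message into a consumer, $M\otimes Y\to Y$. A pipelined version emits the next message early, alternates between the two current messages, and merges them in their original order.

If all the operations are pure, the two flowcharts are equivalent. However, they handle unboundedly many messages, and one flowchart can be arbitrarily far ahead of the other on any one message.

**Lemma 2.6.** *If every pure generator has an input, two deterministic flowcharts are equivalent if and only if they have the same behaviour. Over a persistent signature, it suffices to consider interpretations by total functions.* See Appendix.

**Remark 2.7.** We could also interpret operations as substochastic maps or as trace-non-increasing quantum instruments. A deterministic flowchart then denotes the sum of the diagrams of its runs, which depends only on its behaviour. The finite interpretations used to prove Lemma 2.6 exist in both settings, so the resulting equivalence is the same.

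## 3 Frugal Programs

Two flowcharts may draw the same diagram in very different orders. We look for a way of writing a diagram on finitely many tapes that does not depend on this order. We work with terms, so that the argument also covers copying.

### 3.1 Programs that waste nothing

Fix a number $k\geq1$ of registers $r_1,\dots,r_k$ and a finite *vocabulary* of function and predicate symbols. Function symbols may be constants, and predicate symbols have positive arity. In this section, *bounded* means bounded by a number computable from $k$ and the vocabulary.

**Definition 3.1** (Frugal program). An *instruction* has the form
$$r_i := g(r_{j_1},\dots,r_{j_n});\quad \mathsf{record}\ \Phi,$$
where $\Phi$ is a set of expressions $p(r_{l_1},\dots,r_{l_m})$. A *program* is a nonempty word of instructions that reads only registers it has already assigned. We execute it on ground terms: each instruction computes one term and then records some ground atoms.

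A program is *frugal* if the terms it computes are pairwise distinct and are all subterms of the last one, $t$. Its *result* is the pair $(t,O)$, where $O$ is the set of recorded atoms. We write $T$ for the set of subterms of $t$, which is exactly the set of computed terms.

From now on, a *result* is the result of some frugal program on $k$ registers.

**Definition 3.2** (Frugal automaton). A *frugal automaton* $\mathcal A$ is a finite automaton with rational weights, over the alphabet of instructions, whose accepting paths all spell frugal programs. Its *behaviour* $[\![\mathcal A]\!](t,O)$ is the total weight of the accepting paths with result $(t,O)$. These paths all have length $|T|$.

### 3.2 The order forced by bounded memory

The subterm order can have arbitrarily large antichains: the messages of Example 2.5 give one. Nevertheless, a program with few registers cannot emit the thousandth message while the first is still waiting. The next definition captures this without mentioning any program.

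**Definition 3.3** (Forced order). Let $X\subseteq T$ be closed under subterms. Its *boundary* $\partial X$ consists of the elements of $X$ that are an argument of some term of $T\setminus X$. We call $X$ *narrow* if $|\partial X|\le k$. We write $u\preceq v$ if every narrow set that contains $v$ also contains $u$.

**Lemma 3.4.** *The relation $\preceq$ is a partial order containing the subterm order. If $u\preceq v$, every frugal program with this result computes $u$ no later than $v$.* See Appendix.

**Lemma 3.5** (Bounded antichains). *The antichains of $\preceq$ have bounded size.* See Appendix.

The reason is that a large antichain contains the rungs of a long ladder. A set that contains the last rung and omits the first must cut all the others, so it cannot be narrow.

### 3.3 Frugal automata are multitape automata

The *edges* of a result are of two kinds. Each $u=g(u_1,\dots,u_n)\in T$ gives an edge with symbol $g$ and endpoints $(u,u_1,\dots,u_n)$. Each $p(u_1,\dots,u_m)\in O$ gives an edge with symbol $p$ and endpoints $(u_1,\dots,u_m)$. We order edges with the same symbol by comparing their endpoints componentwise under $\preceq$.

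**Definition 3.6** (Colouring and code). A *$K$-colouring* of a result assigns one of $K$ colours to each term of $T$, and one of $K$ other colours to each edge, so that

1. terms of the same colour form a chain;
2. edges of the same colour have the same symbol and the same list of endpoint colours, and form a chain.

Its *code* is a tuple of $2K$ words, one for each colour. Each word has one letter for each element of that colour, in increasing order.

- The letter of a term is the set of pairs $(\kappa,j)$ such that the term is the $j$-th endpoint of an edge of colour $\kappa$.
- The letter of an edge gives its symbol, its endpoint colours and its *new* positions. A position $j$ is new if the $j$-th endpoint differs from that of the preceding edge of the same colour. All positions of the first edge are new.

**Lemma 3.7.** *There is a bounded $K$ such that every result has a $K$-colouring. A code determines both the result and the colouring.* See Appendix.

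Fix this $K$. We do not choose among the colourings. We sum over all of them, which a finite automaton can do while it reads a program.

**Lemma 3.8.** *One can compute a finite set of annotations, each carrying a tuple of $2K$ words, and a deterministic finite automaton $\mathcal B$ over annotated instructions, with the following property. The accepted annotations of a frugal program are in bijection with the $K$-colourings of its result, and concatenating their tuples gives the corresponding codes.* See Appendix.

Finally, tuples of words can be treated as scalars. This is the idea of Harju and Karhumäki [12]. We state it in a form that will also serve in Section 5.

**Lemma 3.9.** *Take decidable sets of tapes and of letters. Let $\mathbb M$ be the monoid of tape-indexed tuples of words, almost all empty. There are division rings $\mathbb L\supseteq\mathbb Q[\mathbb M]$ and $\mathbb K$ such that*
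$$\mathbb Q[\mathbb M][\xi]\subseteq\mathbb K\subseteq\mathbb L(\!(\xi)\!),$$
*where $\xi$ is a central variable. Arithmetic and equality in $\mathbb K$ are computable. Permutations of the tapes and of the letters act on $\mathbb K$ by automorphisms that fix $\xi$.* See Appendix.

**Theorem 3.10** (Short witnesses). *There is a bounded number $C$ with the following property. If a frugal automaton with $n$ states has nonzero behaviour, then its behaviour is nonzero on some result with $|T|<Cn$. In particular, equality of behaviours of frugal automata is decidable.*

*Proof.* Let $C$ be the number of states of $\mathcal B$. Form the product of the given automaton $\mathcal A$ with $\mathcal B$, multiplying the weight of each transition by the tuple in its annotation. This gives a row $\alpha$, a square matrix $H$ and a column $\beta$, of dimension $Cn$, over $\mathbb Q[\mathbb M]$. By Lemma 3.8,
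$$\alpha H^i\beta=\sum_{(t,O):\ |T|=i}[\![\mathcal A]\!](t,O)\sum_{\chi}\operatorname{code}(t,O,\chi),$$
where $\chi$ ranges over the colourings of $(t,O)$.

By Lemma 3.7, each inner sum is nonempty and all the codes are distinct. Hence $\alpha H^i\beta=0$ exactly when the behaviour vanishes on all results with $|T|=i$.

Now work over $\mathbb K$. The left spans of $\alpha,\alpha H,\dots,\alpha H^i$ increase with $i$, and once two consecutive spans agree they remain constant. Every $\alpha H^i$ is therefore a left linear combination of those with $i<Cn$. If $\beta$ annihilates these, it annihilates all.

To compare two automata, subtract them and enumerate the paths of length less than $Cn$. ∎

## 4 Flowcharts and Schemas are Frugal Automata

### 4.1 Persistent signatures

A wire is consumed once, so a flowchart never repeats a computation. Over a persistent signature, every computation also reaches the output. These are the two conditions of frugality.

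**Lemma 4.1.** *Fix a persistent signature, a width $w$ and lists $A,B$ of length at most $w$. There is an injection $D\mapsto t_D$ from diagrams $A\to B$ to terms over a finite vocabulary, such that $t_D$ has more subterms than $D$ has boxes.*

*Every flowchart $A\to B$ of width at most $w$ translates effectively into a frugal automaton of linear size on $w+2$ registers. Runs with diagram $D$ correspond bijectively to accepting paths with result $(t_D,\varnothing)$, with the same weights, and there are no other accepting paths.* See Appendix.

**Theorem 4.2** (Deciding persistent flowcharts). *Over persistent signatures, equality of behaviours of flowcharts is decidable, and so is equivalence of deterministic flowcharts. Moreover, for a fixed signature and width:*

1. *flowcharts of total size $n$ with different behaviours differ on a diagram with $O(n)$ boxes;*
2. *equivalence of deterministic flowcharts is decidable in randomized polynomial time.*

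*Proof.* Translate both flowcharts by Lemma 4.1 and apply Theorem 3.10. This decides equality of behaviours and proves the first claim. Lemma 2.6 turns it into a decision procedure for equivalence.

For the second claim, form the product of each translation with $\mathcal B$, and subdivide its transitions so that each writes one letter. We obtain two unweighted automata of linear size on $2K$ tapes. By Lemmas 3.7 and 3.8, the behaviours agree exactly when these automata have the same number of accepting paths on every tuple of words. Worrell [22] proves that this property is decidable in randomized polynomial time for any fixed number of tapes. ∎

### 4.2 Liberal schemas

We now move to the cartesian setting, where a value can be read many times and a test leaves its arguments unchanged.

**Definition 4.3** (Schema [15]). A *schema* is a finite deterministic program on locations $y_1,\dots,y_\ell$, with a list of output locations. Its nodes are assignments $y_i:=g(\vec y)$, two-way tests $p(\vec y)$, and stop nodes, connected by arbitrary jumps.

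The locations initially hold distinct fresh constants $x_1,\dots,x_\ell$. Any set $I$ of ground atoms, declared to be the true ones, determines an *execution* on terms. Two schemas are *strongly equivalent* if, for every $I$, they both diverge or both stop with the same outputs. This is the same as agreeing under all interpretations of their symbols [15].

A schema is *liberal* if no execution computes a term twice. A term computed in a halting execution is *dead* if it is not a subterm of an output. A schema *never tests a dead value* if no halting execution passes a dead term as an argument to a test.

Tests leave no trace in the outputs, so equivalent schemas may perform different tests. Negative weights will cancel the irrelevant ones.

**Lemma 4.4.** *Liberal schemas that never test a dead value translate effectively into frugal automata, so that two schemas are strongly equivalent if and only if their automata have the same behaviour.* See Appendix.

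**Theorem 4.5** (Deciding liberal schemas). *Strong equivalence is decidable for liberal schemas that never test a dead value.*

*Proof.* Apply Theorem 3.10 to the automata of Lemma 4.4. ∎

In a *progressive* schema, each assignment reads the location written by the previous one. In a *conservative* schema, each assignment reads the location that it overwrites. Both kinds are liberal, and they have no dead values when all locations are outputs. Theorem 4.5 covers both, together with pipelines such as Example 2.5, which are neither.

## 5 Pure Discarding

Lemma 3.5 uses that every computation reaches the output. If values can be discarded purely, a flowchart may keep any one of them for as long as it likes, and the forced order has large antichains.

Over an in-place signature, the runtime solves this problem in another way. Every new wire is allocated by an effect, so all runs agree on the order of the allocations. We give each allocation its own tape, and use the symmetry between these infinitely many tapes.

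### 5.1 Naming wires, via runtime

Fix a flowchart $P\colon A\to B$ of width $w$ over an in-place signature. We may remove the generators that it does not use. *Names* are natural numbers.

**Definition 5.1** (Naming and record). A *naming of length $n$* is a sequence $\nu=(\nu_0,\dots,\nu_n)$ of $w$-tuples of names, with no name repeated. It names the wires of any diagram $A\to B$ with $n$ effectful boxes, apart from the runtime:

- the $j$-th input takes the $j$-th name of $\nu_0$;
- the $j$-th output of the $s$-th effectful box takes the $j$-th name of $\nu_s$;
- the $j$-th output of a pure box inherits the name of its $j$-th input.

Take one tape for each name and one for the runtime. A box with generator $f$ and input names $\vec a$ writes the letter $(f,\vec a)$ on the tapes $\vec a$, and also on the runtime tape if it is effectful. After all the boxes, we write $(\mathsf{out},\vec b)$ on the runtime tape, where $\vec b$ lists the names of the outputs. The resulting tuple of words is the *record* $\operatorname{rec}_\nu(D)$.

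**Lemma 5.2.** *The record is the same for all orderings of the boxes compatible with the wires. Given $\nu$, it determines the diagram.* See Appendix.

Let $\mathbb K$ be the division ring of Lemma 3.9 for these tapes and letters. A *configuration* is a state of $P$ together with distinct names for its wires. Let $E$ be the left $\mathbb K$-vector space with the configurations as a basis.

A permutation of finitely many names acts on $E$, renaming both configurations and coefficients. We call a subspace *invariant* if all these permutations preserve it.

**Lemma 5.3.** *Every ascending chain of invariant subspaces of $E$ stabilizes.* See Appendix.

### 5.2 In-place signatures

**Theorem 5.4** (Deciding in-place flowcharts). *Over in-place signatures, equality of behaviours of flowcharts is decidable, and so is equivalence of deterministic flowcharts.*

*Proof.* By Lemma 2.6 and subtraction, it suffices to decide whether $[\![P]\!]=0$. We write linear maps on the right of their arguments.

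Let $U\colon E\to E$ send a configuration to the sum of its successors under pure transitions. The coefficient of a successor is the weight of the transition, times $\xi$, times the tuple of words written by its box.

Pure transitions introduce no names. Thus $U$ preserves the finite-dimensional subspace spanned by the configurations on any finite set of names. There, $1-U$ has inverse $\sum_i U^i$ over $\mathbb L(\!(\xi)\!)$. It therefore has no kernel over $\mathbb K$, so its inverse $U^*$ has entries in $\mathbb K$, and we can compute them.

For a $w$-tuple $\mu$ of distinct names, define $F_\mu$ in the same way from the effectful transitions, omitting $\xi$ and naming the new outputs from $\mu$. It is defined on the span of the configurations that avoid $\mu$. The entries give a vector $\alpha_\mu\in E$, with the inputs named from $\mu$. The exits give a linear map $\beta\colon E\to\mathbb K$, which writes the final letter.

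For a naming $\nu$ of length $n$, put
$$v(\nu)=\alpha_{\nu_0}\,U^*F_{\nu_1}U^*\cdots F_{\nu_n}U^*.$$
Expanding in $\xi$ gives
$$v(\nu)\beta=\sum_D[\![P]\!](D)\ \xi^{\,p(D)}\operatorname{rec}_\nu(D),$$
where $D$ ranges over the diagrams with $n$ effectful boxes, and $p(D)$ counts the pure boxes. By Lemma 5.2, this element is zero exactly when $[\![P]\!]$ vanishes on all those diagrams. We can test this for each $n$.

Let $W_n$ be the span of the vectors $v(\nu)$ for all namings of length at most $n$. A permutation $\pi$ of names satisfies $\pi v(\nu)=v(\pi\nu)$, so $W_n$ is invariant. By Lemma 5.3, for some $n$ there is a relation
$$v(\nu)=\sum_i c_i\,v(\nu^i),\qquad c_i\in\mathbb K,\tag{1}$$
where $\nu$ has length $n+1$ and the finitely many $\nu^i$ have length at most $n$. We find one by exhaustive search.

Choose tuples $\mu_1,\dots,\mu_m$ of distinct names that occur in none of these namings. Apply $F_{\mu_1}U^*\cdots F_{\mu_m}U^*$ to (1). This shows that $W_{n+m}$ contains the vector of one naming of length $n+m+1$. Any two namings of the same length differ by a permutation, so $W_{n+m+1}=W_{n+m}$ for every $m\ge0$.

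Every vector $v(\nu)$ therefore lies in $W_n$. The behaviour is zero if and only if $v(\nu)\beta=0$ for one naming of each length $0,\dots,n$. ∎

Reversing all wires and transitions gives a dual result. Equality of behaviours is also decidable when every pure generator has at least one output and no more inputs than outputs.

## 6 Conclusions

Runtime diagrams remain a decidable language for programs after we add loops, provided that the runtime takes part in managing the wires. This includes programs whose data flow has no fixed set of tapes. For persistent signatures, the tapes are recovered from the bound on memory. For in-place signatures, they are named by the runtime.

Two related problems remain open here. The first concerns signatures in which pure generators both split and discard wires. The forced order then has large antichains, and the runs need not agree on the order of allocations. The second is Paterson's question for liberal schemas that do test dead values.

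**Related work.** Harju and Karhumäki [12] decide multiplicity equivalence of multitape automata, and the last step of Theorem 3.10 is their argument. Varricchio [21] treats rational series over a fixed trace monoid. Worrell [22] gives the randomized algorithm that we invoke, and he encodes letters by position-indexed variables, as we do in Lemma 3.9. With Boolean nondeterminism in place of weights, equivalence is already undecidable for two tapes [11].

For schemas, decidable classes include the progressive ones [17], Sabelfeld's through schemas [20], and classes of conservative or liberal structured schemas in which each symbol occurs only once [14, 8]. Earnshaw and Sobociński [9] relate string diagrams to Mazurkiewicz traces. Tape diagrams [3, 4] give a compositional syntax for string diagrams with control.

Lemma 3.8 uses the standard translation of monadic second-order properties of graphs into automata [7]. Encoding boundedly scheduled computations as traces has a precedent in the work of Genest, Kuske and Muscholl [10] on message sequence charts, where the processes and channels are fixed in advance.

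Lemma 5.3 follows the leading-term method of Cohen [5]. Nagpal and Snowden [16] study such semilinear representations over commutative fields. Bojańczyk, Klin and Moerman [1] use chains of invariant subspaces to decide equivalence of weighted register automata.

## A Behaviours

**Proof of Lemma 2.6.** Fix an interpretation. Each generator denotes the part of its operation that produces that outcome. Sets and partial functions form a symmetric monoidal category, so each diagram denotes a partial function. The function computed by a deterministic flowchart is the union of the functions denoted by the diagrams of its runs. Equal behaviours therefore give equivalent flowcharts.

Conversely, fix a diagram $D$. Interpret each type, including $R$, as the set of wires of $D$ of that type. Define an operation only on the input tuples of the boxes of $D$ labelled by its outcomes. On such a tuple, it returns the outcome and the output wires of that box. This is well defined because every box has an input, and a wire enters at most one box.

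Execute a deterministic flowchart on the input wires of $D$. By induction, it performs distinct boxes of $D$, which form a set $X$ closed under predecessors. Its current values are, without repetition, the wires that start at an input or in $X$ and do not end in $X$.

Suppose that it returns the output wires of $D$. Then $X$ contains every box: otherwise, a minimal box outside $X$ would have an input among the current values, and that wire is not an output. The run thus draws $D$. Conversely, any run that draws $D$ is followed by this execution, so there is at most one such run. The behaviour at $D$ is therefore $1$ if the execution returns the outputs of $D$, and $0$ otherwise. Equivalent flowcharts have the same behaviour.

For a persistent signature, add an element $\bot$ to each set. Send every previously undefined tuple to $(\bot,\dots,\bot)$, in some fixed outcome. Every generator has an output, so once $\bot$ appears it never disappears. The same argument applies to this total interpretation. ∎

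## B Frugal programs

Given a frugal program, write $\tau(u)$ for the step that computes $u$. For an edge $e$, write $\tau(e)$ for the latest step that computes one of its endpoints.

A term stays in one register until it is overwritten, and it never returns. The arguments of a term are in registers just before it is computed, and the arguments of an atom are in registers when it is recorded. Hence:

$(\ast)$ *Each endpoint of $e$ that is computed before step $\tau(e)$ is in a register just before that step.*

**Proof of Lemma 3.4.** The relation is reflexive and transitive. It contains the subterm order because narrow sets are closed under subterms.

Let $X$ be the set of terms computed up to step $\tau(v)$. It is closed under subterms. Every element of $\partial X$ is read later, so it is in a register after that step. Thus $X$ is narrow, and $u\preceq v$ implies $\tau(u)\le\tau(v)$. Antisymmetry follows because $\tau$ is injective. ∎

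**Lemma B.1** (Combs). *Consider a rooted forest with at most $M$ trees, in which each node has at most $M$ children. Let $U$ be a set of at least $2M^m$ nodes, none an ancestor of another. There are distinct $u_1,\dots,u_m\in U$ and nodes $b_1,\dots,b_m$ such that*

1. *$b_i$ is an ancestor of $u_j$ whenever $i\le j$;*
2. *the paths from $b_i$ to $u_i$ are pairwise vertex-disjoint.*

*Proof.* Some tree contains a subset $U_1\subseteq U$ of size at least $2M^{m-1}$. Suppose that $U_i$ has been chosen, of size at least $2M^{m-i}\ge2$. Let $b_i$ be the nearest common ancestor of its elements. Then $b_i\notin U_i$, and $U_i$ meets the subtrees of at least two children of $b_i$.

Let $U_{i+1}$ be the largest of these intersections, and choose $u_i$ in another one. The path from $b_i$ to $u_i$ avoids the subtree containing $U_{i+1}$, and all later paths lie in that subtree. ∎

**Proof of Lemma 3.5.** Fix a frugal program with the given result. We define two forests on $T$.

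In the *lower* forest, the parent of a term is its most recently computed argument, and the roots are the constants. If $u$ has parent $v$, all the arguments of $u$ are in registers just after step $\tau(v)$. So $v$ has at most $\sum_g k^{\operatorname{arity}(g)}$ children. The same number bounds the number of roots.

In the *upper* forest, the only root is $t$. The parent of any other term $u$ is a chosen term of $T$ that has $u$ as an argument. The number of children is at most the greatest arity.

Let $M\geq2$ bound all these numbers. Ancestors are subterms in the lower forest and superterms in the upper forest. By Lemma 3.4, no element of a $\preceq$-antichain is an ancestor of another in either forest.

Put $m=2M^{2k+2}$, and suppose that there is an antichain of size $2M^m$. Apply Lemma B.1 in the lower forest to select $m$ of its elements. Then apply it in the upper forest to select $2k+2$ of those. Each remaining element $u$ has a lower path from a subterm $b(u)$ to $u$, and an upper path from $u$ to a superterm $c(u)$. The lower paths are pairwise disjoint, and so are the upper paths.

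Let $u^-$ be the last element in the order of the upper selection. Let $V$ consist of the other $2k+1$ elements, and let $u^+$ be the last of these in the order of the lower selection. For every $u\in V$,
$$b(u)\text{ is a subterm of }u^+,\qquad u^-\text{ is a subterm of }c(u).$$

Since $u^-\not\preceq u^+$, some narrow set $X$ contains $u^+$ and omits $u^-$. For $u\in V$, it therefore contains $b(u)$ and omits $c(u)$. The path from $b(u)$ through $u$ to $c(u)$ always moves from an argument to a term that uses it, so it meets $\partial X$.

Each term lies on at most two of these $2k+1$ paths. Hence $|\partial X|\ge k+1$, a contradiction. ∎

**Proof of Lemma 3.7.** By Dilworth's theorem, a finite poset whose antichains have at most $N$ elements can be partitioned into at most $N$ chains. Lemma 3.5 thus gives a colouring of the terms with boundedly many colours.

Group the edges by their symbol and their endpoint colours. There are boundedly many groups, so it suffices to bound the antichains within a group. Fix a frugal program with the given result, and list such an antichain by nondecreasing $\tau$.

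If $e$ is listed before $e'$, some position $j$ has $e_j\not\preceq e'_j$. These endpoints have the same colour, so $e'_j\prec e_j$. Label the pair by $j$. By Ramsey's theorem, an antichain exceeding a computable bound contains edges $e^1,\dots,e^{k+2}$, in the listed order, whose pairs all have the same label $j$.

The $k+1$ distinct terms $e^2_j,\dots,e^{k+2}_j$ are computed before step $\tau(e^1)$. By $(\ast)$, each $e^i_j$ is still in a register just before step $\tau(e^i)\ge\tau(e^1)$. They are therefore all in registers just before step $\tau(e^1)$, which is impossible. Dilworth's theorem now colours the edges.

It remains to decode a code. Its letters list the terms and the edges, with their colours and the symbols of the edges. Consider the $n$-th edge of colour $\kappa$, and a position $j$. Let $h$ be the number of times that $j$ is new among the first $n$ edges of this colour. The $j$-th endpoints of these edges increase weakly along one chain. So the required endpoint is the $h$-th term marked $(\kappa,j)$ in the word of that chain.

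This recovers all endpoints. The edges with function symbols then recover the terms by induction, and the other edges recover $O$. ∎

**Proof of Lemma 3.8.** A *slot* is a symbol together with a tuple over $\{0,\dots,k\}$ that contains $0$ and has the length of the edges with that symbol. At a given step, read $0$ as the term being computed, and $i>0$ as the content of $r_i$ before that step.

Registers hold distinct terms. By $(\ast)$, each edge $e$ is described by exactly one slot at step $\tau(e)$. It is described by no slot at any other step.

An annotation of a step gives a colour for its term, a colour or a blank for each slot, and a tuple of words. We require that

1. a slot is coloured exactly when it describes an edge;
2. the colours form a $K$-colouring;
3. the tuple consists of the letters of the term and the edges of this step, on their tapes and in increasing order.

There are finitely many slots, so finitely many tuples suffice. The annotations satisfying these conditions correspond bijectively to the colourings. By Lemma 3.4, $e\preceq e'$ implies $\tau(e)\le\tau(e')$, and similarly for terms. Concatenating the tuples therefore gives the code.

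We claim that the three conditions are expressible in monadic second-order logic on the annotated word. In a frugal program, terms correspond bijectively to positions. The content of a register is given by the last position that assigned it. So the endpoints of a slot, the argument relation, and the fact that an atom is recorded at some step are all first-order definable.

Narrowness is then a first-order property of a set of positions, and $\preceq$ is defined by quantifying over such sets. Edges are pairs of a position and one of finitely many slots. The chain conditions, the preceding edge of a colour, and the letters of Definition 3.6 are first-order in these relations. This proves the claim.

By Büchi's theorem [2], a monadic second-order sentence on finite words translates effectively into a deterministic finite automaton. We take this automaton as $\mathcal B$. ∎

**Proof of Lemma 3.9.** Take commuting variables $z_{a,\gamma,h}$, for each tape $a$, letter $\gamma$ and integer $h$. To their polynomial ring over $\mathbb Q$, adjoin commuting variables $\sigma_a$ such that
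$$\sigma_a\,z_{a,\gamma,h}=z_{a,\gamma,h+1}\,\sigma_a,$$
and such that $\sigma_a$ commutes with the variables of the other tapes. Call this ring $S$.

Send the letter $\gamma$ on tape $a$ to $z_{a,\gamma,0}\sigma_a$. A word $\gamma_1\cdots\gamma_n$ on that tape goes to
$$z_{a,\gamma_1,0}\cdots z_{a,\gamma_n,n-1}\,\sigma_a^n.$$
Distinct tuples of words give distinct monomials, so $\mathbb Q[\mathbb M]$ embeds in $S$.

A skew polynomial extension of an Ore domain by an automorphism is an Ore domain [6]. Thus $S$ and $S[\xi]$ are directed unions of Ore domains, and are Ore domains themselves. Let $\mathbb L$ and $\mathbb K$ be their division rings of fractions. The inclusion $S[\xi]\subseteq\mathbb L(\!(\xi)\!)$ extends to $\mathbb K$, and so do the automorphisms that permute tapes and letters.

Arithmetic and equality in $S[\xi]$ are computable. Operations on fractions need only common multiples, which exist by the Ore condition and can be found by enumeration. A fraction is zero exactly when its numerator is. ∎

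## C Translations

**Proof of Lemma 4.1.** In this proof we count the runtime among the wires. The vocabulary has a constant for each input wire, a symbol for each generator, unary symbols $\pi_j$, and a symbol $\mathsf{out}$.

Label the input wires by their constants. Label a box with generator $f$ and input labels $\vec u$ by $f(\vec u)$, and label its $j$-th output by $\pi_j(f(\vec u))$. Put $t_D=\mathsf{out}(\vec v)$, where $\vec v$ lists the labels of the output wires.

Distinct boxes and wires have distinct labels, by induction on the label. Two boxes with the same label have the same first input wire, so they coincide. Two wires labelled $\pi_j(u)$ are the $j$-th output of the same box.

Every box has an output and the diagram is acyclic, so every label is a subterm of $t_D$. The proper subterms of $t_D$ are therefore exactly the boxes and wires of $D$, and their arguments give the incidences. In particular, $t_D$ determines $D$.

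The automaton remembers a state of the flowchart and the register that holds each of its at most $w+1$ wires. It always writes to the least free register.

- An entry becomes a path that loads the input constants.
- A transition becomes a path that computes $f(\vec u)$, frees the registers of $\vec u$, computes each $\pi_j(f(\vec u))$, and frees the register of $f(\vec u)$.
- An exit computes $\mathsf{out}(\vec v)$ and accepts.

Each path carries the weight of the entry, transition or exit that it replaces, and $w+2$ registers suffice. This gives the bijection with runs, and the preceding paragraphs show that the accepted programs are frugal. The size grows by a factor that depends only on $w$ and the signature. ∎

**Proof of Lemma 4.4.** We use $2\ell+1$ registers. The automaton first loads $x_1,\dots,x_\ell$ into registers that it never overwrites, and marks them as *used*. It then follows the schema, remembering

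- the current node;
- for each location, either the register of its value or the mark *dead*;
- whether each value not marked dead has been used;
- a table of answers to earlier tests on the values currently held by locations.

We first allow silent moves, which emit no instruction. Moves have weight $1$ unless stated otherwise.

*Assignments.* The automaton guesses whether the new value is dead. If it is, the move is silent. If not, no argument may be marked dead. The automaton then computes the value in the least free register and marks its arguments as used. In both cases, the overwritten value must be marked dead or used, and its entries leave the table.

*Tests.* No argument may be marked dead. If the table contains the answer, the automaton follows it. Otherwise, it makes one of three silent moves and stores the answer:

| Answer | Atom recorded | Weight |
|---|---|---|
| true | yes | $1$ |
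| false | no | $1$ |
| false | yes | $-1$ |

*Stop nodes.* No output may be marked dead. Every other value held by a location must be marked dead or used. The automaton computes $\mathsf{out}(\vec x,\vec u)$, where $\vec u$ lists the outputs, and accepts.

Every path follows a prefix of an execution, by induction on its length. Indeed, by liberality an overwritten term never reappears. So an atom about to be tested has been tested before exactly when it is in the table, and otherwise both answers are possible.

On an accepting path, the checks force the values marked dead to be exactly the dead ones. Conversely, the correct guesses pass all the checks on any halting execution, because it tests no dead value. Accepting paths thus correspond bijectively to halting executions, each with a choice of which falsely answered atoms to record.

We now remove the silent moves. Along a silent cycle, the set of held values not marked dead cannot grow, so it is constant. The table cannot then shrink, so the cycle tests no new atom. If such a cycle lay on an accepting path, repeating it would give halting executions of different lengths that test the same atoms with the same answers. This contradicts determinism.

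After deleting the states that lie on no accepting path, there are therefore finitely many silent paths. Merge each into the preceding instruction, collecting its recorded atoms in $\Phi$. The resulting automaton $\mathcal A$ is frugal.

Take a commuting variable $z_a$ for each ground atom $a$. For each tuple $\vec u$ of terms, the three weights above give
$$\sum_O[\![\mathcal A]\!](\mathsf{out}(\vec x,\vec u),O)\prod_{a\in O}z_a
=\sum_{\rho}\ \prod_{a\text{ true in }\rho}z_a\prod_{a\text{ false in }\rho}(1-z_a).$$
Here $\rho$ ranges over the halting executions with outputs $\vec u$, and the products range over the distinct atoms that $\rho$ tests. The sums are finite, since these atoms have their arguments among the subterms of $\vec x$ and $\vec u$.

At the indicator function of a set $I$ of atoms, this polynomial is $1$ if the execution on $I$ stops with outputs $\vec u$, and $0$ otherwise. It is multilinear, so these values determine its coefficients. Two schemas therefore have the same behaviour exactly when they stop on the same sets $I$ with the same outputs, which is strong equivalence. ∎

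## D Names

**Proof of Lemma 5.2.** The wires with a given name form a directed path, and so do the runtime wires. The boxes that write on any one tape are therefore linearly ordered by the diagram. This proves the first claim.

Every box writes on at least one tape, and its letter determines the tapes on which it writes. The $i$-th occurrences of a letter on these tapes all come from the same box. This recovers the boxes from the record. The runtime tape recovers the runtime wires and numbers the effectful boxes.

Consider an input of a box, with name $a$. If there is a preceding box on tape $a$, the wire comes from that box, at the position that $a$ occupies in its letter. Otherwise, it comes from the input or effectful output to which $\nu$ assigns $a$. The letter $(\mathsf{out},\vec b)$ determines the output wires in the same way, using the last box on each tape. ∎

**Proof of Lemma 5.3.** The *shape* of a configuration consists of its state and the relative order of its names. There are finitely many shapes, and we fix a linear order on them.

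Order configurations first by the number $\sum_a2^a$, summed over their names, and then by shape. This is a well-order. It is preserved by every strictly increasing map $\iota\colon\mathbb N\to\mathbb N$. The *leading configuration* of a nonzero vector is the greatest one with a nonzero coefficient. Write $\operatorname{lead}(W)$ for the set of leading configurations of a subspace $W$.

Write $c\sqsubseteq c'$ if $c'=\iota c$ for some strictly increasing $\iota$. A configuration with names $a_1<\dots<a_r$ is determined by its shape and its *gaps*
$$(a_1,\ a_2-a_1,\ \dots,\ a_r-a_{r-1}).$$
We have $c\sqsubseteq c'$ exactly when the shapes agree and the gaps of $c$ are componentwise at most those of $c'$. By Dickson's lemma, every ascending chain of upward-closed subsets of $\mathbb N^r$ stabilizes. The same therefore holds for $\sqsubseteq$.

If $W$ is invariant, then $\operatorname{lead}(W)$ is upward closed. To see this, let $v\in W$ have leading configuration $c$, and let $\iota$ be strictly increasing. Some permutation $\pi$ of finitely many names agrees with $\iota$ on the names in the configurations of $v$. Then $\pi v\in W$ has leading configuration $\iota c$.

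Finally, suppose that $W\subseteq W'$ and $\operatorname{lead}(W)=\operatorname{lead}(W')$. If the subspaces differed, we could choose $v\in W'\setminus W$ with least leading configuration. Subtracting a left multiple of a vector of $W$ would cancel that configuration, a contradiction. So $W=W'$.

Along an ascending chain of invariant subspaces, the sets of leading configurations stabilize. Hence so do the subspaces. ∎
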